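\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\f}{\infty}
\newcommand{\ov}[1]{{\overline{#1}}{}}
\newcommand{\fold}[1]{\langle #1\rangle}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{On the limit points of bases with $k$ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_k$ be the set of bases $q\in(1,2)$ in which some real number has precisely $k$ expansions with digits $0$ and $1$. Baker and Sidorov \cite{BS} proved that $\min\B_k=q_f\approx1.75488$ for every $k\ge3$. They asked for the smallest limit point of $\B_k$, and whether it lies below or above the Komornik--Loreti constant $q_{KL}$. Komornik and Kong \cite{KK} settled the case $k=2$. We answer the question for all $k\ge3$: the smallest limit point is $q_f$, and it is approached by explicit bases which lie in all the sets $\B_k$ at once. We also show that $\bigcap_k\B_k$ has limit points of every finite order below $q_{KL}$, and deduce that the closure of $\B_k\cap(1,q_{KL})$ is homeomorphic to the ordinal $\omega^\omega+1$.
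\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q\in(1,2)$. A sequence $\bc=c_1c_2\cdots$ of zeros and ones is a \emph{$q$-expansion} of the number
$$
(\bc)_q:=\sum_{i=1}^\f c_iq^{-i}\in I_q:=\Big[0,\frac1{q-1}\Big].
$$
Below the golden ratio $q_G$ each interior point of $I_q$ has a continuum of $q$-expansions \cite{EJK}, and in an arbitrary base the same holds for Lebesgue almost every point \cite{S03}. Smaller numbers of expansions are governed by the set of points with a unique expansion. By a theorem of Glendinning and Sidorov \cite{GS} this set is countable for $q<q_{KL}$ and uncountable for $q\ge q_{KL}$. Here $q_{KL}\approx1.78723$ is the \emph{Komornik--Loreti constant}, the least base in which $1$ has only one expansion \cite{KL98}.

For $k=1,2,\ldots$, $\aleph_0$ or $2^{\aleph_0}$, let $\B_k$ consist of those $q\in(1,2)$ for which some $x\in I_q$ has precisely $k$ different $q$-expansions. Following Baker and Sidorov \cite{BS} we write $\B_\f$ for the intersection of all these sets. Since $\B_1=\B_{2^{\aleph_0}}=(1,2)$, we have
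$$
\B_\f=\B_{\aleph_0}\cap\bigcap_{k=2}^\f\B_k.
$$
For $E\subset\mathbb R$ put $E^{(0)}:=E$, and let $E^{(j+1)}$ be the set of limit points of $E^{(j)}$ in $\mathbb R$.

Two more sets of bases are needed. Let $\UU$ be the set of $q\in(1,2]$ in which $1$ has a unique expansion. Let $\VV$ be the set of $q\in(1,2]$ in which $1$ has a unique expansion ending neither with $10^\f$ nor with $01^\f$. The set $\VV$ is closed and contains $\overline{\UU}$. It meets each connected component of $(1,2]\setminus\overline{\UU}$ in an increasing sequence which tends to the right endpoint \cite{KL07,DK}. The first component is $(1,q_{KL})$, and we denote its sequence by
$$
q_1=q_G<q_2=q_f<q_3<\cdots,
$$
where $q_f\approx1.75488$ is the real zero of $x^3-2x^2+x-1$.

We collect what we need from the work of Sidorov \cite{S09}, Baker and Sidorov \cite{BS}, and Komornik and Kong \cite[Theorems 1.5 and 1.7]{KK}, in this order.

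\begin{theorem}\label{t:known}\mbox{}
\begin{enumerate}
\item $\B_k\subseteq\B_2$ for every integer $k\ge3$.
\item $\min\B_k=\min\B_\f=q_f$ for every integer $k\ge3$.
\item The set $\B_2\cap(1,q_{KL}]$ is countable and compact. Its smallest limit point is $q_f$, it has limit points of every finite order, and $\min\B_2^{(2j)}\ge q_{j+1}$ for all $j\ge0$.
\end{enumerate}
\end{theorem}

Baker and Sidorov \cite[Section 5]{BS} raised the problem of describing the topology of $\B_k$. Specifically, they asked for its smallest limit point, and whether this point is below or above $q_{KL}$. Theorem \ref{t:known}(3) gives the answer for $k=2$. For $k\ge3$, Baker and Bender \cite{BB} found intervals contained in $\B_k$, but any such interval lies above $q_{KL}$ by Theorem \ref{t:known}. Our first result answers the question for all $k\ge3$.

\begin{theorem}\label{t:main}
For every integer $k\ge3$ the smallest limit point of $\B_k$ is $q_f$, and the same is true of $\B_\f$. More precisely, for each integer $b\ge1$ the equation
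\begin{equation}\label{e:explicit}
x^{2b+3}(x+1)(x^3-2x^2+x-1)=x-1
\end{equation}
has a unique root $r_b\in(q_f,2)$. These roots belong to $\B_\f$ and converge to $q_f$, and for each $k\ge1$ the number
$$
\big(10\,(01)^{(k-1)(b+3)}(0110)^\f\big)_{r_b}
$$
has precisely $k$ different $r_b$-expansions.
\end{theorem}

For example, $r_1\approx1.7599$. Both $\B_2$ and $\B_{\aleph_0}$ have a second smallest element \cite{S09,B}. Theorems \ref{t:known} and \ref{t:main} show that the remaining sets behave differently.

\begin{corollary}\label{c:second}
Neither $\B_\f$ nor any $\B_k$ with $3\le k<\aleph_0$ has a second smallest element.
\end{corollary}

The base $q_f$ is the first instance of a general phenomenon.

\begin{theorem}\label{t:general}\mbox{}
\begin{enumerate}
\item Every $q\in\VV\setminus\overline{\UU}$ other than $q_G$ belongs to $\B_\f$ and is a limit of larger elements of $\B_\f$. Consequently, $\VV\setminus\{q_G\}\subseteq\B_\f^{(1)}$.
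\item Let $p_1<p_2<\cdots$ be the elements of $\VV$ in a connected component of $(1,2]\setminus\overline{\UU}$. Then
$$
\B_\f^{(n)}\cap(p_{n+1},p_{n+2})\ne\emptyset\quad\textrm{for all}~n\ge2.
$$
\end{enumerate}
\end{theorem}

We do not determine the smallest limit point of order $n\ge2$ exactly. However, the following bounds are enough to identify the closure of $\B_k$ below $q_{KL}$ as a topological space.

\begin{corollary}\label{c:topology}
Let $\B$ be $\B_\f$ or one of the sets $\B_k$ with $3\le k<\aleph_0$. Then
$$
q_{\lfloor n/2\rfloor+1}\le\min\B^{(n)}<q_{n+2}\quad\textrm{for all}~n\ge1.
$$
Furthermore, the closure of $\B\cap(1,q_{KL})$ is homeomorphic to the ordinal $\omega^\omega+1$.
\end{corollary}

The difference between $k=2$ and $k\ge3$ is that a number with $k$ prescribed expansions imposes $k-1$ equations on the single unknown $q$, while below $q_{KL}$ only countably many digit sequences are available. We choose the sequences so that all these equations follow from one relation $(WP)_q=(PR)_q$ between finite words. The task is then to find such relations near a given base without creating any further expansions.

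Section \ref{sec:unique} contains the facts on unique expansions that we use. In Section \ref{sec:counting} we count the expansions produced by a relation of the above form, and construct bases in which such a relation holds. Theorems \ref{t:main} and \ref{t:general} and Corollary \ref{c:topology} are proved in Section \ref{sec:proofs}.

\section{Unique expansions}\label{sec:unique}

All words and sequences have digits $0$ and $1$. Sequences are compared lexicographically and carry the product topology. We write $|C|$ for the length of a word $C$, and put $(C)_q:=(C0^\f)_q$. A bar over a word or a sequence interchanges the two digits, so that $(\ov{\bc})_q=1/(q-1)-(\bc)_q$. The left shift is denoted by $\sigma$, and the sequences $\sigma^i\bc$, $i\ge0$, are the \emph{tails} of $\bc$.

Let $\Sigma_q(x)$ be the set of $q$-expansions of $x\in I_q$. A sequence $\bc$ is called \emph{$q$-unique} if $\Sigma_q((\bc)_q)=\{\bc\}$. Its tails are then $q$-unique too. A number $x\in I_q$ has an expansion starting with $1$ if and only if $x\ge1/q$, and one starting with $0$ if and only if $x\le1/(q^2-q)$. Hence a $q$-unique sequence $\bc$ satisfies
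\begin{equation}\label{e:outside}
(\bc)_q<\frac1q\quad\textrm{if}~c_1=0,\qquad(\bc)_q>\frac1{q^2-q}\quad\textrm{if}~c_1=1.
\end{equation}
Applying this where two $q$-unique sequences first differ, we see that their values are ordered in the same way as the sequences.

Let $\alpha(q)$ be the quasi-greedy expansion of $1$, that is, the largest $q$-expansion of $1$ containing infinitely many ones. We set
$$
\fold{\bc}:=\min\{\bc,\ov{\bc}\}.
$$
Thus $\fold{\bc}$ is whichever of $\bc$ and $\ov{\bc}$ starts with $0$. In this notation the classical criterion for uniqueness reads as follows (see \cite{EJK} and \cite[Lemmas 2.1 and 2.2]{KK}).

\begin{lemma}\label{l:lex}
The map $q\mapsto\alpha(q)$ is strictly increasing. A sequence $\bc$ is $q$-unique if and only if $\fold{\sigma^i\bc}<0\alpha(q)$ for all $i\ge0$.
\end{lemma}

We say that $\bc$ is \emph{bounded by} a sequence $\be$ if $\fold{\sigma^i\bc}\le\be$ for all $i\ge0$. In that case $\bc$ is $q$-unique whenever $\be<0\alpha(q)$. A word $D$ is called \emph{extremal} if it starts with $0$ and $D^\f$ is bounded by itself.

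The next lemma is due to Komornik and Loreti \cite{KL07}; see also \cite{DK}.

\begin{lemma}\label{l:V}\mbox{}
\begin{enumerate}
\item If $q\in\VV$, then $\ov{\alpha(q)}\le\sigma^i\alpha(q)\le\alpha(q)$ for all $i\ge1$. In particular, $0\alpha(q)$ is bounded by itself.
\item The set $\VV\setminus\overline{\UU}$ is dense in $\VV$. In each of its bases the number $1$ has precisely $\aleph_0$ expansions.
\item Let $p_0$ be the left endpoint of a component of $(1,2]\setminus\overline{\UU}$, and let $p_1<p_2<\cdots$ be the elements of $\VV$ in this component. There are words $A_0,A_1,\ldots$ such that
$$
A_{n+1}=A_n\ov{A_n}\quad\textrm{for}~n\ge0,\qquad 0\alpha(p_n)=A_n^\f\quad\textrm{whenever}~p_n>1.
$$
If $p_0=1$, then $A_0=0$.
\end{enumerate}
\end{lemma}

Part (3) is usually stated in terms of the greedy expansion of $1$. If this expansion is $a_1\cdots a_{m-1}10^\f$ in base $p_n$, then it is $a_1\cdots a_{m-1}1\,\ov{a_1\cdots a_{m-1}}\,10^\f$ in base $p_{n+1}$. Our word is $A_n=0a_1\cdots a_{m-1}$. In the first component we obtain the Thue--Morse words, which we denote by
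$$
\theta_1=01,\quad\theta_2=0110,\quad\theta_3=01101001,\quad\ldots.
$$
Since $\theta_n^\f=0\alpha(q_n)$, these words are extremal and $\theta_1^\f<\theta_2^\f<\cdots$.

Extremal words can be concatenated in increasing order.

\begin{lemma}\label{l:concat}
Let $D$ be an extremal word. Suppose that $\bc$ starts with $0$, that $\bc\ge D^\f$, and that $\bc$ is bounded by $\be$. Then for every $k\ge0$ the sequence $D^k\bc$ is bounded by $\be$, and $D^\f\le D^k\bc\le\bc$.
\end{lemma}

\begin{proof}
For any nonempty word $C$ and any sequence $\bv$, the sequences $C^i\bv$, $i\ge0$, converge monotonically to $C^\f$. Therefore
\begin{equation}\label{e:power}
C\bv\le\bv\quad\Longleftrightarrow\quad C^\f\le\bv.
\end{equation}

By induction it is enough to treat $k=1$. The inequality $D^\f\le D\bc$ is clear, and $D\bc\le\bc$ follows from (\ref{e:power}). Let $C$ be a nonempty suffix of $D$. If $C$ starts with $1$, then
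$$
\fold{C\bc}=\ov{C\bc}\le\ov{CD^\f}\le D^\f\le\bc.
$$
If $C$ starts with $0$, then $CD^\f\le D^\f$. Using (\ref{e:power}) twice we get $C^\f\le D^\f\le\bc$ and then $\fold{C\bc}=C\bc\le\bc$. Since $\bc=\fold{\bc}\le\be$, the sequence $D\bc$ is bounded by $\be$.
\end{proof}

\section{Exactly $k$ expansions}\label{sec:counting}

We begin with the counting lemma. The numbers with $k$ expansions found in \cite{BS} for the base $q_f$ are of the type described in it. The last assertion of the lemma is the familiar way of obtaining $\aleph_0$ expansions from a periodic one (cf.\ \cite{S09,B}).

\begin{lemma}\label{l:count}
Let $p\in(1,2)$, let $\bt$ be a sequence, and let $W,P,R$ be words such that $W$ starts with $0$, $P$ starts with $1$, $|W|=|R|$ and
\begin{equation}\label{e:relation}
(WP)_p=(PR)_p.
\end{equation}
Assume that
\begin{itemize}
\item[(a)] $\sigma(WP\bt)$ is $p$-unique;
\item[(b)] $\sigma(PR^k\bt)$ is $p$-unique for every $k\ge1$;
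\item[(c)] $(C1)_p\ge1/(p^2-p)$ for every suffix $C$ of $W$ which starts with $1$.
\end{itemize}
Then $(PR^k\bt)_p$ has precisely $k+1$ different $p$-expansions for every $k\ge0$. If in addition $\sigma(PR^\f)$ is $p$-unique and different from $0^\f$, then $(PR^\f)_p$ has precisely $\aleph_0$ different $p$-expansions.
\end{lemma}

\begin{proof}
Put $x_k:=(PR^k\bt)_p$, $x_\f:=(PR^\f)_p$ and $f(x):=(W)_p+p^{-|W|}x$. By (\ref{e:relation}),
$$
x_{k+1}=f(x_k),\qquad x_\f=f(x_\f).
$$
The sequence $P\bt$ is $p$-unique by (a), so $x_0>1/(p^2-p)$. The number $x_\f$ has the expansions $PR^\f$ and $W^\f$, so $1/p\le x_\f\le1/(p^2-p)$. As $f$ is an increasing affine contraction, it follows that
$$
\frac1p\le x_\f<x_k\le x_0\quad\textrm{for all}~k\ge0.
$$

Let $x\in(1/p,x_0]$. We claim that the expansions of $f(x)$ starting with $0$ are exactly the sequences $W\bc$ with $\bc\in\Sigma_p(x)$. Clearly these sequences are expansions of $f(x)$. Conversely, suppose that an expansion of $f(x)$ starts with $E$, where $W=EC$ and both $E$ and $C$ are nonempty. The rest of it is an expansion of
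$$
y=(C)_p+p^{-|C|}x.
$$
If $C$ starts with $0$, then $y\le(CP\bt)_p<1/p$ by (a) and (\ref{e:outside}). If $C$ starts with $1$, then $y>(C1)_p\ge1/(p^2-p)$ by (c). In both cases the next digit has to be the first digit of $C$. The claim follows by induction on $|E|$.

For $k\ge1$, condition (b) says that $PR^k\bt$ is the only expansion of $x_k$ starting with $1$. Hence
$$
\Sigma_p(x_k)=\{PR^k\bt\}\cup\{W\bc:\bc\in\Sigma_p(x_{k-1})\},
$$
and the union is disjoint. Since $x_0$ has one expansion, $x_k$ has $k+1$.

Under the additional assumption we have $x_\f>1/p$, and the same argument gives
$$
\Sigma_p(x_\f)=\{PR^\f\}\cup\{W\bc:\bc\in\Sigma_p(x_\f)\}.
$$
So the expansions of $x_\f$ are $W^\f$ and the distinct sequences $W^iPR^\f$, $i\ge0$.
\end{proof}

For the rest of this section we fix $q\in\VV\setminus\overline{\UU}$ with $q\ne q_G$. In the notation of Lemma \ref{l:V}(3) we have $q=p_{n+1}$ for some component and some $n\ge0$, and $p_n\in\VV$. Put
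$$
A:=A_n,\qquad B:=A\ov{A},\qquad m:=|A|.
$$
By Lemma \ref{l:V} both $A$ and $B$ are extremal, and
\begin{equation}\label{e:AB}
A^\f<B^\f=0\alpha(q),\qquad(B^\f)_q=\frac1q.
\end{equation}
If $p_n=q_G$, then $A=01$. Otherwise $p_n\ge q_f$, and $A$ starts with $011$. By Lemma \ref{l:lex}, sequences bounded by $A^\f$ are $p$-unique for all $p\ge q$, and sequences bounded by $B^\f$ are $p$-unique for all $p>q$. We will use this without further mention.

Apart from notation, the next lemma is the argument by which Komornik and Kong \cite[Section 4]{KK} show that $q\in\B_2$. We include a proof.

\begin{lemma}\label{l:two}
Let $\bv:=01^{2m}\sigma(A^\f)$. Then $\sigma\bv$, $\sigma(A\ov{A}^\f)$ and $\sigma(\ov{A}A^\f)$ are bounded by $A^\f$, and
$$
(\ov{A}A^\f)_q=(\bv)_q.
$$
\end{lemma}

\begin{proof}
Each tail of $\sigma\bv$ either starts with $11$ or is a tail of $A^\f$. So $\sigma\bv$ is bounded by $A^\f$.

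The other two sequences are reflections of each other. It suffices to show that $\fold{C\ov{A}^\f}\le A^\f$ for each nonempty proper suffix $C$ of $A$. If $C$ starts with $1$, then $\fold{C\ov{A}^\f}<\fold{CA^\f}\le A^\f$. Let $C$ start with $0$, so that $CA^\f\le A^\f$. If $C$ is not a prefix of $A$, this already gives $C\ov{A}^\f<A^\f$. Suppose that $A=CE$. Since $C\ov{A}B^\f$ is a tail of $B^\f$, we have
$$
C\ov{A}B^\f\le B^\f=CE\ov{A}B^\f,
$$
and so $E$ starts with $1$. As $EA^\f$ is a tail of $A^\f$, it follows that $EA^\f\ge\ov{A}^\f$. Thus $C\ov{A}^\f\le CEA^\f=A^\f$.

Finally, reflecting the equality in (\ref{e:AB}) gives $(\ov{B}^\f)_q=(01^\f)_q$. Since $\ov{B}=\ov{A}A$, we obtain
\begin{align*}
(01^\f)_q-(\ov{A}A^\f)_q&=(\ov{B}\,\ov{B}^\f)_q-(\ov{B}A^\f)_q\\
&=q^{-2m}\big((01^\f)_q-(A^\f)_q\big)\\
&=q^{-2m-1}\big((1^\f)_q-(\sigma(A^\f))_q\big)=(01^\f)_q-(\bv)_q.\qedhere
\end{align*}
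\end{proof}

\begin{lemma}\label{l:itself}
$q\in\B_\f$.
\end{lemma}

\begin{proof}
We have $q\in\B_{\aleph_0}$ by Lemma \ref{l:V}(2). For the finite multiplicities we apply Lemma \ref{l:count} with
$$
p=q,\quad W=B,\quad P=1,\quad R=0^{2m},\quad\bt=\sigma(\ov{A}^\f).
$$
By (\ref{e:AB}) we have $(C1)_q=(CB^\f)_q$ for every word $C$. The choice $C=B$ gives (\ref{e:relation}). Condition (a) follows from Lemma \ref{l:two}, because $WP\bt=A\ov{A}^\f$. Each tail of $\sigma(PR^k\bt)$ either starts with $00$ or is a tail of $\ov{A}^\f$. So this sequence is bounded by $A^\f$, and (b) holds.

Let $C$ be a suffix of $B$ starting with $1$. For $p>q$ the sequence $CB^\f$ is $p$-unique, whence $(CB^\f)_p>1/(p^2-p)$. Letting $p$ decrease to $q$ we get (c).
\end{proof}

To produce new bases we keep the left-hand side of the identity in Lemma \ref{l:two} and vary the right-hand side. For a sequence $\bw$ starting with $01^4$ define
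$$
F_\bw(p):=p\big((\ov{A}A^\f)_p-(\bw)_p\big),\qquad p\in[q,2].
$$
Let $\Omega$ be the set of such sequences $\bw$ for which $F_\bw(q)\le0$.

\begin{lemma}\label{l:root}
Each function $F_\bw$ is strictly increasing on $[q,2]$. For $\bw\in\Omega$ it has a unique zero $\rho(\bw)\in[q,2)$, and $\rho$ is continuous on $\Omega$.
\end{lemma}

\begin{proof}
The sequence $\ov{A}A^\f$ starts with $100$. Writing $\lambda=1/p$ we therefore have
$$
F_\bw(p)=1-\lambda-\lambda^2+\sum_{i\ge3}\delta_i\lambda^i,\qquad\delta_i\in\{-1,0,1\},\quad\delta_3,\delta_4\le0.
$$
Since $q\ge q_f>7/4$, we have $1/2\le\lambda\le4/7$. The derivative of the series with respect to $\lambda$ is thus at most
$$
-1-2\lambda+\sum_{i\ge5}i\Big(\frac47\Big)^{i-1}\le-2+\frac{4864}{3087}<0.
$$
This proves the monotonicity. Moreover, $(\ov{A}A^\f)_2>1/2\ge(\bw)_2$, so $F_\bw(2)>0$. This gives the existence and uniqueness of the zero.

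If $\bw_i\to\bw$ in $\Omega$, then $F_{\bw_i}\to F_\bw$ uniformly on $[q,2]$. Every subsequential limit of $\rho(\bw_i)$ is then a zero of $F_\bw$, and so equals $\rho(\bw)$.
\end{proof}

The following proposition is the main step. The divisibility assumption is what allows us to apply Lemma \ref{l:count} with a power of $A$ in the role of $R$.

\begin{proposition}\label{p:closing}
Let $U$ be a word which starts with $01^4$ and whose length is divisible by $m$. Suppose that $\bw:=UA^\f$ belongs to $\Omega$ and that $\sigma\bw$ is bounded by $A^\f$. For $b\ge1$ put $W_b:=UA^b$. Then $W_b^\f\in\Omega$ and
$$
\rho(W_b^\f)\in\B_\f,\qquad\rho(W_b^\f)>\rho(\bw),\qquad\lim_{b\to\f}\rho(W_b^\f)=\rho(\bw).
$$
Furthermore, if $p=\rho(W_b^\f)$ and $N=|W_b|/m$, then $(\ov{A}A^{kN}B^\f)_p$ has precisely $k+1$ different $p$-expansions for every $k\ge0$.
\end{proposition}

\begin{proof}
Write $W=W_b$, and note that $\bw=WA^\f$. First we locate the zero. Let $r=\rho(\bw)$ and
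$$
x:=(\ov{A}A^\f)_r=(WA^\f)_r.
$$
By (\ref{e:outside}) we have $(A^\f)_r<1/r\le x$. The increasing contraction $f(y)=(W)_r+r^{-|W|}y$ sends $(A^\f)_r$ to $x$, so $f(x)>x$. Its fixed point $(W^\f)_r$ therefore exceeds $x$, which means that $F_{W^\f}(r)<0$. By Lemma \ref{l:root} we get $W^\f\in\Omega$ and $\rho(W^\f)>r\ge q$. The limit relation follows from the same lemma, since $W_b^\f\to\bw$.

Now let $p=\rho(W^\f)$. We check the hypotheses of Lemma \ref{l:count} for
$$
P=\ov{A},\qquad R=A^N,\qquad\bt=B^\f.
$$
Clearly $|R|=|W|$. From $(W^\f)_p=(\ov{A}A^\f)_p$ we obtain
$$
(W\ov{A}\,A^\f)_p=(W^\f)_p=(\ov{A}A^N\,A^\f)_p.
$$
The words $W\ov{A}$ and $\ov{A}A^N$ have the same length, so this is (\ref{e:relation}).

\emph{Condition} (a). We have $WP\bt=UA^{b-1}B^\f$, and $A^{b-1}B^\f$ is bounded by $B^\f$ by Lemma \ref{l:concat}. Let $1\le i<|U|$. Both $WP\bt$ and $\bw$ start with $UA$, so $\sigma^i(WP\bt)$ and $\sigma^i\bw$ agree in their first $m+1$ digits. Since $\fold{\sigma^i\bw}\le A^\f$, the first $m+1$ digits of $\fold{\sigma^i(WP\bt)}$ form a word not exceeding $A0$. On the other hand, $B^\f$ starts with $A1$. Hence $\sigma(WP\bt)$ is bounded by $B^\f$, and it is $p$-unique because $p>q$.

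\emph{Condition} (b). Let $\bc$ be $A^{kN}B^\f$ or $A^\f$. By Lemma \ref{l:concat} and (\ref{e:AB}), the sequence $\bc$ is bounded by $B^\f$ and $A^\f\le\bc\le B^\f$. If $C$ is a nonempty proper suffix of $\ov{A}$, then $C\bc$ lies between $CA^\f$ and $CB^\f$, and these three sequences have the same first digit. Therefore
$$
\fold{C\bc}\le\max\{\fold{CA^\f},\fold{CB^\f}\}\le B^\f.
$$
Here we used Lemma \ref{l:two} for $CA^\f$, and the fact that $CB^\f$ is a tail of $B^\f$. Thus $\sigma(\ov{A}\bc)$ is $p$-unique. This proves (b), and also the additional assumption of Lemma \ref{l:count}.

\emph{Condition} (c). Let $C$ be a suffix of $W$ starting with $1$. Then $CA^\f$ and $A^\f$ are tails of $\sigma\bw$, so they are $p$-unique. By (\ref{e:outside}),
$$
(C1)_p>(CA^\f)_p>\frac1{p^2-p}.
$$

Lemma \ref{l:count} now gives the stated numbers of expansions and shows that $p\in\B_\f$.
\end{proof}

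\section{Proofs of Theorems \ref{t:main} and \ref{t:general}}\label{sec:proofs}

We keep the notation $q,A,B,m,\Omega,\rho$ of Section \ref{sec:counting}, and $\bv$ is the sequence of Lemma \ref{l:two}.

\begin{proof}[Proof of Theorem \ref{t:general}(1)]
Lemma \ref{l:itself} gives $q\in\B_\f$. Write $A=0A'$ and let
\begin{equation}\label{e:U}
U:=01^{2m}A'.
\end{equation}
Then $|U|=3m$ and $UA^\f=\bv$, and $U$ starts with $01^4$ because $m\ge2$. By Lemma \ref{l:two} the sequence $\sigma\bv$ is bounded by $A^\f$, and we have $\bv\in\Omega$ with $\rho(\bv)=q$. Proposition \ref{p:closing} shows that $q$ is a limit of larger elements of $\B_\f$.

The set $\B_\f^{(1)}$ is closed, $\VV\setminus\overline{\UU}$ is dense in $\VV$, and $q_G$ is isolated in $\VV$. Hence $\VV\setminus\{q_G\}\subseteq\B_\f^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $q=q_f$, so that $A=01$, $B=0110$ and $m=2$. With $U$ as in (\ref{e:U}) we have $W_b=01^5(01)^b$ and $N=b+3$ in Proposition \ref{p:closing}. The equation $F_{W_b^\f}(x)=0$ is equivalent to $(W_b\ov{A})_x=(\ov{A}A^N)_x$, that is, to
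$$
\big(011111\,(01)^b\,10\big)_x=\big(100101\,(01)^b\,01\big)_x.
$$
After multiplication by $x^{2b+8}$ this becomes
$$
x^{2b+3}(x^4-x^3-x^2-1)=x-1,
$$
which is (\ref{e:explicit}). So $r_b=\rho(W_b^\f)$, and all the assertions about $r_b$ follow from Lemma \ref{l:root} and Proposition \ref{p:closing}.

In particular, $q_f$ is a limit point of $\B_\f$ and of every $\B_k$. For $\B_\f$ and for $k\ge3$ there is no smaller one, by Theorem \ref{t:known}(2).
\end{proof}

For limit points of higher order we insert long blocks of Thue--Morse words into $U$. Such blocks describe the unique expansions below $q_{KL}$ \cite{GS}, and their lengths also serve as the parameters in the study of $\B_2^{(j)}$ in \cite{KK}.

\begin{proof}[Proof of Theorem \ref{t:general}(2)]
Let $n\ge2$ and $q=p_{n+1}$, so that $A=A_n$. Since $p_n\ge q_n$, the word $A$ starts with $011$ and
\begin{equation}\label{e:chain}
\theta_1^\f<\cdots<\theta_{n-1}^\f<A^\f.
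\end{equation}
Moreover, $A=A_{n-1}\ov{A_{n-1}}$, where $A_{n-1}$ starts with $01$. So $A$ contains a zero besides its first digit.

Put $D_i:=\theta_i^m$ for $1\le i<n$, and $D_n:=A$. These words are extremal, and their lengths are divisible by $m$. For $0\le i<n$ and positive integers $k_1,\ldots,k_i$ define
$$
\bw(k_1,\ldots,k_i):=01^{3m-1}D_1^{k_1}\cdots D_i^{k_i}D_{i+1}^\f.
$$
For $i=0$ this is the sequence $\bw_*:=01^{3m-1}(01)^\f$.

Let $\bw$ be any of these sequences. By (\ref{e:chain}) and repeated use of Lemma \ref{l:concat}, working from right to left, $\sigma^{3m}\bw$ is bounded by $A^\f$. The other tails of $\sigma\bw$ start with $11$ or with $101$. So $\sigma\bw$ is bounded by $A^\f$.

The sequences $\sigma\bv$ and $\sigma\bw$ are both $q$-unique. The former has a zero among its first $3m-1$ digits, and the latter does not. Hence $(\bv)_q<(\bw)_q$, and Lemma \ref{l:two} gives $F_\bw(q)<0$. Thus $\bw\in\Omega$ and $\rho(\bw)>q$.

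Next, $\rho$ is injective on this family. Indeed, if two members $\bw$ and $\bw'$ have the same zero $p$, then $\sigma\bw$ and $\sigma\bw'$ are $p$-unique and have the same value in base $p$, so they coincide.

We claim that
\begin{equation}\label{e:order}
\rho(\bw(k_1,\ldots,k_i))\in\B_\f^{(n-i)}\quad\textrm{for all}~0\le i<n.
\end{equation}
For $i=n-1$ this is Proposition \ref{p:closing} with $U=01^{3m-1}D_1^{k_1}\cdots D_{n-1}^{k_{n-1}}$. Let $i<n-1$, and assume the claim for $i+1$. As $k\to\f$, the sequences $\bw(k_1,\ldots,k_i,k)$ converge to $\bw(k_1,\ldots,k_i)$, and by (\ref{e:chain}) they all differ from it. The continuity and injectivity of $\rho$ now give (\ref{e:order}) for $i$. In particular, $\rho(\bw_*)\in\B_\f^{(n)}$.

It remains to prove that $\rho(\bw_*)<r:=p_{n+2}$. By Lemma \ref{l:V}(3) we have $0\alpha(r)=(A\ov{A}\,\ov{A}A)^\f$, so $(A\ov{A}\,\ov{A})_r<1/r$. The sequences $\ov{A}^\f<(10)^\f$ are both $r$-unique, so $(\ov{A}^\f)_r<((10)^\f)_r$. Therefore
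$$
(A\ov{A}^\f)_r=(A\ov{A}\,\ov{A})_r+r^{-3m}(\ov{A}^\f)_r<\frac1r+r^{-3m}((10)^\f)_r=(\ov{\bw_*})_r.
$$
After reflection this says that $F_{\bw_*}(r)>0$. Hence $\rho(\bw_*)<r$ by Lemma \ref{l:root}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:topology}]
By Theorem \ref{t:known}(1) we have $\B_\f\subseteq\B\subseteq\B_2$. The lower bound for $\min\B^{(n)}$ follows from Theorem \ref{t:known}(3). The upper bound follows from Theorem \ref{t:main} if $n=1$, and from Theorem \ref{t:general}(2) if $n\ge2$.

Let $X$ be the closure of $\B\cap(1,q_{KL})$. It is countable and compact by Theorem \ref{t:known}(3). For $n\ge1$ the sets $X^{(n)}$ and $\B^{(n)}$ coincide in $(1,q_{KL})$. By the upper bounds, the decreasing compact sets $X^{(n)}$ are nonempty. By the lower bounds, their intersection contains no point below $q_{KL}$. So
$$
\bigcap_{n\ge1}X^{(n)}=\{q_{KL}\}.
$$
By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, a countable compact subset of $\mathbb R$ whose derived set of order $\omega$ is a single point is homeomorphic to $\omega^\omega+1$.
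\end{proof}

\end{document}
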